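\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\D}{\mathrm{d}}
\newcommand{\fr}{\tfrac}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title{Accuracy of gravitational-wave models of inspiraling neutron star -- black hole binaries with spin:
the low-frequency limit and spin effects beyond fourth post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most of the orbits that a detector records from a neutron star -- black hole binary lie below the
frequencies reached by numerical relativity. There, waveform models rest on post-Newtonian (PN)
theory, whose spin terms are known to 4PN order in the phase and 3.5PN order in the amplitude. In
this paper we extend both, for aligned spins and arbitrary mass ratio $q$. We also carry the model
comparison of Kumar \textit{et al.}, made for five binaries above $60$--$80$~Hz, to the
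low-frequency limit for every $q$ and black hole spin $\chi$. We find that:
(i) through 5.5PN order, all spin-dependent terms of the flux at infinity that are odd in $1/c$
follow from known lower-order data. We give them, together with the phase. The terms quadratic in
spin at 4.5PN and 5.5PN, cubic at 5PN and quartic at 5.5PN are, to our knowledge, new;
(ii) the same data fix the 4PN spin-spin amplitude of the dominant mode;
(iii) the phase error of SEOBNRv1 grows as $q\chi^2/v$, and its next term reinforces this for
anti-aligned spins and offsets it for aligned spins, which accounts for the asymmetry seen
numerically; and
(iv) SEOBNRv2 has a logarithmic phase error for every $q\geq1$ and $\chi\neq0$, larger than that of
the Taylor models, so its mismatch does not vanish at low frequency.
The new flux and amplitude terms agree with Kerr perturbation theory in the test-mass limit. They do
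not complete the 4.5PN phase, whose part odd in the spins remains unknown, and our error formulas
are asymptotic.
\end{abstract}
\maketitle

\section{Introduction}

Ground-based detectors now observe the coalescence of neutron stars (NS) with black holes
(BH)~\cite{NSBH}, and their successors will follow these binaries from a few hertz. The masses and
the BH spin are measured mainly from the phase of the long inspiral. An error in the modeled phase
therefore becomes an error in the inferred source, even when it costs little signal-to-noise ratio.

Kumar \textit{et al.}~\cite{Kumar} tested five waveform models against long numerical relativity
(NR) simulations with mass ratio and BH spin $(q,\chi)=(7,\pm0.4)$, $(7,\pm0.6)$ and $(5,-0.9)$.
The effective-one-body model SEOBNRv2 had mismatches below $1\%$. Its predecessor SEOBNRv1 drifted
during the inspiral when the spin was anti-aligned, and PhenomC and two PN models did worse.
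The simulations began at $60$--$80$~Hz, which left $35$--$45\%$ of the signal power untested.
Those authors also identified higher-order spin terms as what the PN models most needed.

Simulations and models have improved since~\cite{SpEC26,Ramis,v5}, but the early inspiral still
depends on perturbation theory. For general mass ratio, the phase is known to 4.5PN order without
spin~\cite{B45} and to 4PN order with spin~\cite{Cho}. The spin-dependent mode amplitudes are known
to 3.5PN order~\cite{HMK}. These are the flux orders used in recent self-force hybrids~\cite{Honet}.
Higher spin terms are available in the extreme-mass-ratio limit~\cite{Fujita,Nagar19,Rahman}.

In this paper, we work analytically and treat all mass ratios and aligned spins at once.

First, we obtain every spin-dependent term of the flux that is odd in $1/c$, through 5.5PN order.
These are tail terms, and the mechanism behind them is well known. Marsat
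\textit{et al.}~\cite{Marsat14} computed the 4PN spin-orbit tail. Messina and Nagar~\cite{MN} and
Nagar \textit{et al.}~\cite{Nagar18}, whose work is closest to ours, read tail terms off the
factorized flux of Ref.~\cite{DIN}, including the 3.5PN spin-spin tail. We add an argument that
nothing else contributes at our orders, and we eliminate the $(2,2)$ mode, which had not been
computed far enough, in favor of the total flux. The 5PN spin-orbit coefficient follows from the
method and data of Ref.~\cite{Nagar18} and, as we recall, appears there. We include it for
completeness and do not claim it as new.

Second, we extract the 4PN spin-spin term of the $(2,2)$ amplitude. This mode is the one from which
the templates of Ref.~\cite{Kumar} are built.

Finally, we find the leading low-frequency phase error of each model in Ref.~\cite{Kumar}. For the
SEOBNR and Taylor models we obtain every term that survives as the frequency tends to zero. This
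step needs only known 2.5PN physics. It explains the behavior of SEOBNRv1, and it shows that the
advantage of SEOBNRv2 over the Taylor models does not persist to arbitrarily low frequency.

Our results have two limits. We perform no simulations, so we say nothing new about the merger. We
also have no bound on the PN remainder at a given frequency.

Sec.~\ref{s:ref} derives the new terms. Sec.~\ref{s:models} describes the models, and
Sec.~\ref{s:measure} our measures of accuracy. Sec.~\ref{s:compare} gives the errors of the models.
Sec.~\ref{s:checks} checks the new terms against independent results, and Sec.~\ref{s:concl}
concludes. We set $G=c=1$ except when counting powers of $c$.

\section{Post-Newtonian reference waveform}\label{s:ref}

\subsection{Notation and input}

The bodies have masses $m_{1,2}$ and spins $S_A=m_A^2\chi_A$ along the orbital angular momentum.
The orbit is quasi-circular, with frequency $\Omega$. We define $M=m_1+m_2$, $X_A=m_A/M$,
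$\nu=X_1X_2$, $\delta=X_1-X_2$, $v=(M\Omega)^{1/3}$ and
\begin{equation}
a_A=X_A\chi_A,\qquad p=a_1+a_2,\qquad d=a_1-a_2 .
\end{equation}
Spin-induced multipoles take their Kerr values. The results thus apply to two BHs, and to an NSBH
binary through first order in the NS spin. For a nonspinning NS, $p=d=X_1\chi_1$. Tides first affect
the spin-dependent phase at 6.5PN order and play no role here.

For any series $Z$, we write $Z_{n,k}$ for the part of the coefficient of $v^n$ that has degree $k$
in the spins. The binding energy is $E=-\frac12M\nu v^2e$ and the flux at infinity is
$\frac{32}{5}\nu^2v^{10}F$, with $e_{0,0}=F_{0,0}=1$. We need the following published
coefficients~\cite{LRR,Bohe13,Bohe15,Marsat15,SSV,Cho}, rewritten in terms of $p$ and $d$:
\begin{align}
e_{2,0}&=-\fr34-\fr{\nu}{12},\qquad e_{4,0}=-\fr{27}{8}+\fr{19}{8}\nu-\fr{\nu^2}{24},\qquad
e_{3,1}=\fr73p+\fr13\delta d,\nonumber\\
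e_{5,1}&=\left(\fr{11}{2}-\fr{61}{18}\nu\right)p+\left(\fr52-\fr{\nu}{18}\right)\delta d,\nonumber\\
e_{7,1}&=\left(\fr{135}{8}-\fr{367}{8}\nu+\fr{29}{24}\nu^2\right)p
 +\left(\fr{81}{8}-\fr{55}{8}\nu-\fr{\nu^2}{24}\right)\delta d,\nonumber\\
e_{4,2}&=-p^2,\qquad
e_{6,2}=\left(-\fr{25}{36}+\fr56\nu\right)p^2-\fr{55}{18}\delta pd
 +\left(\fr{5}{36}+\fr{10}{9}\nu\right)d^2,\nonumber\\
e_{8,2}&=\left(-\fr{77}{12}+\fr{595}{27}\nu-\fr{7}{72}\nu^2\right)p^2
 +\left(-\fr{133}{12}+\fr{959}{108}\nu\right)\delta pd
 +\left(-\fr{49}{24}+\fr{1757}{216}\nu-\fr{49}{27}\nu^2\right)d^2,\nonumber\\
e_{7,3}&=-p^2(p-\delta d),\qquad e_{8,4}=0,\label{eq:e}
\end{align}
\begin{align}
F_{2,0}&=-\fr{1247}{336}-\fr{35}{12}\nu,\qquad
F_{4,0}=-\fr{44711}{9072}+\fr{9271}{504}\nu+\fr{65}{18}\nu^2,\qquad
F_{3,1}=-2p-\fr34\delta d,\nonumber\\
F_{5,1}&=\left(-\fr94+\fr{136}{9}\nu\right)p+\left(-\fr{23}{16}+\fr{157}{36}\nu\right)\delta d,\nonumber\\
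F_{7,1}&=\left(\fr{476645}{13608}+\fr{3086}{189}\nu-\fr{1405}{27}\nu^2\right)p
 +\left(\fr{180955}{27216}+\fr{625}{378}\nu-\fr{1117}{108}\nu^2\right)\delta d,\nonumber\\
F_{4,2}&=2p^2+\fr{1}{16}d^2,\qquad
F_{6,2}=-\left(\fr{3839}{1008}+\fr{43}{4}\nu\right)p^2+\fr{671}{144}\delta pd
 +\left(\fr{13}{36}-\fr{173}{72}\nu\right)d^2,\nonumber\\
F_{8,2}&=\left(-\fr{19325}{2268}+\fr{85}{9}\nu+27\nu^2\right)p^2
 +\left(\fr{1865}{224}-\fr{2005}{48}\nu\right)\delta pd
 +\left(\fr{1163}{224}-\fr{1297}{96}\nu+\fr{2849}{144}\nu^2\right)d^2,\nonumber\\
F_{7,3}&=-\fr23p^3-\fr{13}{6}\delta p^2d-\fr{1}{12}pd^2-\fr{1}{24}\delta d^3,\qquad
F_{8,4}=p^4+\fr{1}{16}p^2d^2 .\label{eq:F}
\end{align}

\subsection{Terms odd in $1/c$}

Restore $c$ and count $S_A$ as $O(c^0)$. A term of order $(n,k)$ then carries the factor $c^{-s}$,
with $s=n-k$. We call it even or odd according to the parity of $s$. The Kerr multipoles
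$m_A(S_A/m_Ac)^{2j}$ and $S_A(S_A/m_Ac)^{2j}$ bring only even powers. Spin first enters the orbit,
the mass multipoles and the flux at $s=2$.

Every odd spin-dependent term with $n\leq11$ has $s\leq9$. This is the formal order of the
nonspinning 4.5PN flux, so we can use the classification of multipole interactions behind that
result~\cite{Marchand,B45,LRR}, which does not depend on the nature of the source. Through
$c^{-9}$, a radiative moment contains:
\begin{enumerate}
\item[(a)] instantaneous terms, including radiation reaction, and memory-type integrals, whose
kernel is constant;
\item[(b)] the linear tail, at relative order $c^{-3}$;
\item[(c)] hereditary terms at the even orders $c^{-6}$ and $c^{-8}$, such as tails of tails, tails
of memory and the tail in the equations of motion;
\item[(d)] the quartic tail of the mass quadrupole, at $c^{-9}$.
\end{enumerate}
Modes with $m=0$ contribute to the flux only at $c^{-10}$, so we take $m>0$.

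Consider first the terms of type (a). Let $r$ and $\phi$ be the orbital separation and phase.
Eliminate all time derivatives with the equations of motion, and note that a memory integral divides
by $-im\Omega$. Each term is then $e^{-im\phi}$ times a monomial in $G$, $1/c$, the masses, $r$,
$\Omega$ and the spins, with integer exponents and possibly a factor $\ln r$. Since $G$ has even
time dimension, dimensional analysis shows that the monomial changes by $(-1)^s$, relative to the
leading term, under $(\Omega,S_A)\to(-\Omega,-S_A)$.

This change of signs, with $\phi\to-\phi$, is a reflection in a plane containing the spin axis. It
maps solutions to solutions, and each mode to its complex conjugate up to a fixed sign. Hence
\textit{even terms of type (a) are in phase with the leading term, and odd ones are in quadrature}.
The same argument shows that $E$ and $r(\Omega)$, which the reflection leaves unchanged, have no
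odd part through $c^{-9}$.

The odd part of the squared modulus of a mode $U$ is $2\,\mathrm{Re}(U_\ev^*U_\od)$. The quadrature
part of $U_\od$ starts at $c^{-3}$. It contributes only against the quadrature part of $U_\ev$,
which starts with the terms (c) at $c^{-6}$. Their product is of order $c^{-9}$. At that order
it involves only $M$ and the Newtonian mass quadrupole, so it is independent of spin. The same is
true of (d). The slow drift of $\Omega$ corrects the linear tail at the even orders $c^{-8}$ and
$c^{-10}$, and at no odd order below $c^{-11}$.

Only the in-phase part of the linear tail remains. Its kernel is
$2(M+E)\ln t'$ plus a constant, and acts on two extra time derivatives of the moment. For $\omega>0$,
$\mathrm{Re}\int_0^\infty e^{i\omega t'}\ln t'\,\D t'=-\pi/(2\omega)$. The tail therefore multiplies
a mode of frequency $\omega=m\Omega$ by $1+\pi(M+E)\omega$, plus an imaginary term. Let
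$F^{\ell m}$ be the even part of the flux in the modes $(\ell,\pm m)$. Then
$F_\od=2\pi v^3(1+E/M)\sum mF^{\ell m}$, which we write as
\begin{equation}\label{eq:master}
F_\od=2\pi v^3\left(1-\fr12\nu v^2e\right)\left(2F_\ev+D\right),\qquad
D\equiv\sum_{\ell,\,m>0}(m-2)F^{\ell m}.
\end{equation}
This holds for spin-dependent terms with $s\leq9$, and for nonspinning terms with $s\leq7$.
The $(2,2)$ mode has dropped out of $D$. Every other mode is suppressed by at least $v^2$, so its
3.5PN amplitude suffices.

\subsection{Mode amplitudes}

At the orders we need, $F^{\ell m}=w_{\ell m}A_{\ell m}^2$ with real $A_{\ell m}$, $w_{22}=1$ and
\begin{gather}
w_{21}=\fr{v^2}{36},\quad w_{33}=\fr{1215v^2}{896},\quad w_{31}=\fr{v^2}{8064},\quad
w_{32}=\fr{5v^4}{63},\nonumber\\
w_{44}=\fr{1280v^4}{567},\quad w_{42}=\fr{5v^4}{3969},\quad
w_{43}=\fr{729v^6}{4480},\quad w_{41}=\fr{v^6}{282240}.
\end{gather}
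Modes with $\ell\geq5$ are independent of spin through $s=6$. Omitting terms that do not enter our
results, the amplitudes are~\cite{LRR,HMK,v5}
\begin{align}
A_{22}&=1+\fr{55\nu-107}{42}v^2-\left(p+\fr13\delta d\right)v^3
 +\left[-\fr{2173}{1512}-\fr{1069}{216}\nu+\fr{2047}{1512}\nu^2+p^2\right]v^4\nonumber\\
 &\quad-\left[\left(\fr{163}{126}+\fr{46}{63}\nu\right)p
 +\left(\fr{157}{126}+\fr{22}{21}\nu\right)\delta d\right]v^5
 +\left[\left(-\fr{71}{36}+\fr{34}{21}\nu\right)p^2+\fr{121}{63}\delta pd
 +\left(\fr{5}{28}-\fr23\nu\right)d^2\right]v^6,\nonumber\\
A_{21}&=\delta-\fr32dv+\left(-\fr{17}{28}+\fr57\nu\right)\delta v^2
 +\left[\left(\fr{18}{7}+\fr{33}{14}\nu\right)d-\fr{43}{14}\delta p\right]v^3\nonumber\\
 &\quad+\left[\left(-\fr{43}{126}-\fr{509}{126}\nu+\fr{79}{168}\nu^2\right)\delta
 +\fr32\delta p^2+pd+\fr12\delta d^2\right]v^4\nonumber\\
 &\quad+\left[\left(-\fr{131}{72}+\fr{5483}{504}\nu+\fr{179}{126}\nu^2\right)d
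 +\left(-\fr{331}{504}+\fr{193}{63}\nu\right)\delta p-\fr34p^2d\right]v^5\nonumber\\
 &\quad+\left[\left(\fr{211}{224}-\fr{3}{14}\nu\right)\delta p^2
 +\left(\fr{557}{112}-\fr{3557}{168}\nu\right)pd
 +\left(\fr{99}{224}-\fr{13}{7}\nu\right)\delta d^2\right]v^6,\nonumber\\
A_{33}&=\delta+(2\nu-4)\delta v^2+\left[\left(-\fr14+\fr52\nu\right)d-\fr74\delta p\right]v^3
 +\fr32\delta p^2v^4\nonumber\\
 &\quad+\left[\left(-\fr{119}{60}+\fr{27}{20}\nu+\fr{241}{30}\nu^2\right)d
 +\fr{139-83\nu}{60}\delta p\right]v^5\nonumber\\
 &\quad+\left[\left(-\fr{19}{4}+3\nu\right)\delta p^2+\left(\fr52-14\nu\right)pd
 +\left(\fr14-\fr32\nu\right)\delta d^2\right]v^6,\nonumber\\
A_{31}&=\delta-\fr{8+2\nu}{3}\delta v^2+\left[\left(-\fr94+\fr{13}{2}\nu\right)d+\fr14\delta p\right]v^3
 +\left(\fr32\delta p^2-4pd\right)v^4\nonumber\\
 &\quad+\left[\fr{219-641\nu-90\nu^2}{36}d+\fr{443\nu-79}{36}\delta p\right]v^5\nonumber\\
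 &\quad+\left[-\left(\fr{101}{12}+\fr{11}{3}\nu\right)\delta p^2+\left(\fr{33}{2}-\fr{58}{3}\nu\right)pd
 -\left(\fr{11}{4}+\fr{11}{2}\nu\right)\delta d^2\right]v^6,\nonumber\\
A_{32}&=1-3\nu+(p-\delta d)v+\left[\fr{73\nu-39}{6}p+\fr{23+13\nu}{6}\delta d\right]v^3
 +\left[\left(\fr56-6\nu\right)p^2+\delta pd+\left(\fr16-\fr83\nu\right)d^2\right]v^4,\nonumber\\
A_{44}&=1-3\nu-\fr{2}{15}\left[19(1-3\nu)p+(1-21\nu)\delta d\right]v^3+2(1-3\nu)p^2v^4,\nonumber\\
A_{42}&=1-3\nu+\left[\left(\fr72-6\nu\right)p^2-3\delta pd+\fr32d^2\right]v^4,\nonumber\\
A_{43}&=A_{41}=(1-2\nu)\delta+\fr54\left[\delta p-(1-2\nu)d\right]v .\label{eq:A}
\end{align}
The highest spin-spin terms of $A_{31}$, $A_{32}$, $A_{44}$ and $A_{42}$ also lie within the order
covered by Ref.~\cite{HMK}. We obtained them directly, as shown in the Appendix.

\subsection{Energy flux}

Squaring Eq.~\eqref{eq:A} in $D=-F^{21}-F^{31}-F^{41}+F^{33}+F^{43}+2F^{44}+\dots$ gives
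\begin{align}
D_{2,0}&=\fr{85}{64}\delta^2,\qquad D_{4,0}=\fr{-57143+195501\nu+173244\nu^2}{9072},\qquad
D_{3,1}=\fr{1}{12}\delta d,\nonumber\\
D_{5,1}&=-\fr{1757}{384}\delta^2p+\left(-\fr{2341}{2688}+\fr{27043}{4032}\nu\right)\delta d,\nonumber\\
D_{7,1}&=\left(\fr{10621}{3888}+\fr{1503497}{72576}\nu-\fr{2711593}{18144}\nu^2\right)p
 +\left(-\fr{32047}{7776}+\fr{344927}{72576}\nu-\fr{1533659}{36288}\nu^2\right)\delta d,\nonumber\\
D_{4,2}&=-\fr{1}{16}d^2,\qquad
D_{6,2}=\fr{255}{64}\delta^2p^2-\fr{313}{1008}\delta pd
 +\left(\fr{47}{252}+\fr{155}{504}\nu\right)d^2,\nonumber\\
D_{8,2}&=\left(-\fr{1008551}{145152}+\fr{95545}{12096}\nu+\fr{73813}{756}\nu^2\right)p^2
 +\left(\fr{183691}{24192}-\fr{71093}{1512}\nu\right)\delta pd\nonumber\\
 &\quad+\left(\fr{32615}{48384}-\fr{106517}{12096}\nu+\fr{307051}{12096}\nu^2\right)d^2,\nonumber\\
D_{7,3}&=\fr16\delta p^2d+\fr{1}{12}pd^2+\fr{1}{24}\delta d^3,\qquad D_{8,4}=-\fr{1}{16}p^2d^2 .
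\end{align}
With $W=2F_\ev+D$, Eq.~\eqref{eq:master} reads, for example,
\begin{equation}
F_{11,2}/\pi=2W_{8,2}-\nu\left(W_{6,2}+e_{2,0}W_{4,2}+e_{3,1}W_{3,1}+e_{4,2}W_{2,0}+2e_{6,2}\right).
\end{equation}
The terms beyond 4PN order are
\begin{align}
F_{9,2}/\pi&=-\left(\fr{14647}{2016}+\fr{615}{8}\nu\right)p^2+\fr{1009}{56}\delta pd
 +\left(\fr{229}{126}-\fr{9131}{1008}\nu\right)d^2,\nonumber\\
F_{10,1}/\pi&=\left(\fr{220103}{1512}+\fr{8421757}{72576}\nu-\fr{9491453}{18144}\nu^2\right)p
 +\left(\fr{55499}{3024}+\fr{1149163}{72576}\nu-\fr{4993897}{36288}\nu^2\right)\delta d,\nonumber\\
F_{10,3}/\pi&=-\fr83p^3-\fr{25}{3}\delta p^2d-\fr16pd^2-\fr{1}{12}\delta d^3,\nonumber\\
F_{11,2}/\pi&=\left(-\fr{1160717}{24192}+\fr{12254}{189}\nu+\fr{496285}{1512}\nu^2\right)p^2
 +\left(\fr{586531}{12096}-\fr{784367}{3024}\nu\right)\delta pd\nonumber\\
 &\quad+\left(\fr{76433}{3456}-\fr{874795}{12096}\nu+\fr{1576109}{12096}\nu^2\right)d^2,\nonumber\\
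F_{11,4}/\pi&=4p^4+\fr18p^2d^2 .\label{eq:newF}
\end{align}
There are no others with $n\leq11$, $k\geq1$ and $n-k$ odd, because $F_\ev$ and $D$ contain no
further spin-dependent terms with $n\leq8$. In particular, $F_{9,2}$ and the nonspinning
term~\cite{Marchand} together complete the part of the 4.5PN flux that is even in the spins.

\subsection{Phase and dominant-mode amplitude}

We assume energy balance, as is standard, and hold the masses and spins fixed. Horizon absorption
adds separate terms, the first of which we use in Sec.~\ref{s:compare}. Define
$\tau=[1+\sum\frac{n+2}{2}e_{n,k}v^n]/F$, which is $\D t/\D v$ divided by its Newtonian value.
In the stationary phase approximation, with $v=(\pi Mf)^{1/3}$, the phase obeys
$\D^2\psi/\D f^2=2\pi\,\D t/\D f$. Integrating twice gives
\begin{equation}\label{eq:psi}
\psi=2\pi ft_c-\phi_c-\frac{\pi}{4}+\frac{3}{128\nu v^5}\sum\psi_{n,k}v^n,\qquad
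\psi_{n,k}=\frac{40\,\tau_{n,k}}{(n-5)(n-8)},
\end{equation}
for nonlogarithmic $\tau_{n,k}$ with $n\neq5,8$. For $n=5$, $\psi_{5,k}=-\frac{40}{3}\tau_{5,k}\ln v$.
Corrections to this approximation, and the difference between the wave phase and twice the orbital
phase, depend on spin only for $s\geq10$.

Terms cubic in $F_\od$ also depend on spin only for $s\geq11$. We therefore have
\begin{equation}
\tau_\od=-\Big[1+\sum\fr{n+2}{2}e_{n,k}v^n\Big]\,F_\od/F_\ev^2 .
\end{equation}
Inserting Eqs.~\eqref{eq:e}, \eqref{eq:F} and \eqref{eq:master} and expanding, we find
\begin{align}
\psi_{9,2}/\pi&=\left(\fr{90095}{252}-305\nu\right)p^2+\fr{76465}{252}\delta pd
 -\left(\fr{301325}{8064}+\fr{137875}{2016}\nu\right)d^2,\nonumber\\
\psi_{10,1}/\pi&=\left(-\fr{3920907407}{762048}+\fr{12920645}{2268}\nu-\fr{404353}{2268}\nu^2\right)p
 +\left(-\fr{6272356495}{3048192}+\fr{196400765}{254016}\nu+\fr{27691}{4536}\nu^2\right)\delta d,\nonumber\\
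\psi_{10,3}/\pi&=472p^3+\fr{22}{3}\delta p^2d+\fr{51}{4}pd^2+\fr{31}{12}\delta d^3,\nonumber\\
\psi_{11,2}/\pi&=\left(-\fr{5663195}{12096}-\fr{3011605}{4536}\nu+\fr{5755}{2268}\nu^2\right)p^2
 +\left(\fr{96723685}{762048}-\fr{553855}{1944}\nu\right)\delta pd\nonumber\\
 &\quad+\left(-\fr{1412497045}{36578304}+\fr{60218645}{1524096}\nu+\fr{7468675}{108864}\nu^2\right)d^2,\nonumber\\
\psi_{11,4}/\pi&=-80p^4-5p^2d^2-\fr{5}{72}d^4 .\label{eq:newpsi}
\end{align}

We can also solve for the missing term of the $(2,2)$ mode. Subtracting the other eight modes of
Eq.~\eqref{eq:A} from $F_{8,2}$ leaves
\begin{equation}
5292\,F^{22}_{8,2}=(41419-270855\nu+42880\nu^2)p^2-(4174-57602\nu)\delta pd
 +(23339-25973\nu-47656\nu^2)d^2 .
\end{equation}
With $A=A_{22}$, we have
$F^{22}_{8,2}=2(A_{8,2}+A_{2,0}A_{6,2}+A_{4,0}A_{4,2}+A_{3,1}A_{5,1})$. The 4PN spin-spin amplitude
is therefore
\begin{equation}\label{eq:newA}
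1512\,(A_{22})_{8,2}=(-1463-22173\nu+873\nu^2)p^2+(4266+2474\nu)\delta pd
 +(3394-4648\nu-3376\nu^2)d^2 .
\end{equation}

\section{Waveform Approximants}\label{s:models}

We now specialize to the binaries of Ref.~\cite{Kumar}. The NS does not spin, and we write
$q=m_1/m_2\geq1$, $X=X_1$, $\chi=\chi_1$ and $p=d=X\chi$. We take the models as defined in their
publications, and need them only through 2.5PN order.

\textbf{Post-Newtonian:} We take TaylorF2 and TaylorT4 with the exact energy and the exact flux at
infinity through 2.5PN order. They omit the flux into the BH, which adds~\cite{Alvi,Poisson}
\begin{equation}\label{eq:H}
F_H=-\fr14X^3\chi(1+3\chi^2)\,v^5+O(v^7)
\end{equation}
to $F$. The accompanying changes of the BH mass and spin affect the phase from 3.5PN order.

\textbf{Effective-One-Body:} SEOBNRv1~\cite{v1} and SEOBNRv2~\cite{v2} have the exact energy through
2.5PN order. All their calibrated parameters enter at higher order, and both omit $F_H$. Their flux
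is built from $A_{22}=H_\mathrm{eff}\rho_{22}^2$ and $A_{21}=\hat L\,\delta f_{21}$, where
$H_\mathrm{eff}$ is the effective energy and $\hat L$ is the orbital angular momentum divided by
its Newtonian value. Three exact coefficients matter~\cite{HMK,v5}:
\begin{equation}\label{eq:rho}
(\rho_{22})_{4,2}=\fr12p^2,\qquad
(\rho_{22})_{5,1}=-\fr{(416+19\nu)p+(400+209\nu)\delta d}{504},\qquad
(\delta f_{21})_{3,1}=\fr{(440+79\nu)d-13\delta p}{84}.
\end{equation}
SEOBNRv1 omits all three. SEOBNRv2 includes the first and third. For the second it uses the
test-mass term $-\frac{34}{21}\chi_\mathrm{Kerr}$, with $\chi_\mathrm{Kerr}=X^2\chi$. The other
contributions to the flux at infinity through 2.5PN order are exact in both models.

\textbf{Phenomenological model:} The inspiral branch of PhenomC~\cite{PhenomC} is TaylorF2 with both
spins set to the mass-weighted value $X\chi$. It thus has the correct $p$, but has $d=\delta X\chi$.
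It is known that this choice of spin parameter does not capture the 1.5PN phase exactly~\cite{Ajith}.

\section{Quantifying waveform accuracy}\label{s:measure}

Let $\Delta\psi$ be the true phase minus the model phase. When the two amplitudes agree, the match
maximized over time and phase shifts is
\begin{equation}\label{eq:match}
\mathcal O=\max_t\left|\int w(f)\,e^{i\Delta\psi(f)+2\pi ift}\,\D f\right| ,
\end{equation}
where $w\propto|\tilde h|^2/S_n$ has unit integral and $S_n$ is the noise spectrum. Terms in
$\Delta\psi$ that are constant or linear in $f$ do not affect $\mathcal O$, and we drop them.

We also use a measure that is independent of the detector. For $f_1<f_2<f_3$ and
$\lambda=(f_3-f_2)/(f_3-f_1)$, let
\begin{equation}\label{eq:Dmeas}
\mathcal D=\fr12\left|\lambda\Delta\psi(f_1)-\Delta\psi(f_2)+(1-\lambda)\Delta\psi(f_3)\right| .
\end{equation}
This vanishes on linear functions, and the absolute values of its weights sum to one. After any time
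and phase shift, the phase error is therefore at least $\mathcal D$ somewhere in $[f_1,f_3]$.

\section{Comparison of waveform models}\label{s:compare}

In this section we show that the leading phase errors scale as $v^{-2}$ for PhenomC, as $v^{-1}$ for
SEOBNRv1, and as $\ln v$ for SEOBNRv2 and the Taylor models. We then relate these errors to the
findings of Ref.~\cite{Kumar}.

\subsection{Faithfulness of models}

Suppose that a model has the correct energy and misses $\Delta F_4v^4+\Delta F_5v^5$ in the total
flux. Since $F$ has no term linear in $v$, it misses $-\Delta F_4v^4-\Delta F_5v^5$ in $\tau$.
Eq.~\eqref{eq:psi} then gives
\begin{equation}\label{eq:dpsi}
\Delta\psi=\frac{\alpha}{v}+\beta\ln v+O(v),\qquad
\alpha=-\frac{15\Delta F_4}{64\nu},\qquad \beta=\frac{5\Delta F_5}{16\nu}.
\end{equation}
Errors in the coefficients of Eq.~\eqref{eq:rho} enter the flux as
$4\Delta\rho_{22}+\frac{1}{18}v^2\delta\,\Delta(\delta f_{21})$. Apart from $F_H$, the deficits are
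\begin{align}
\text{SEOBNRv1:}\quad&\Delta F_4=2X^2\chi^2,&
\Delta F_5&=-\fr{X\chi}{1512}\left[5005+176\nu+\delta(4360+2429\nu)\right],\nonumber\\
\text{SEOBNRv2:}\quad&\Delta F_4=0,&
\Delta F_5&=-\fr{\nu\chi}{126}\left[16+X(19+209\delta)\right].
\end{align}
Adding Eq.~\eqref{eq:H}, we obtain
\begin{align}
\text{TaylorF2, TaylorT4:}\quad&\alpha=0,&\beta&=\beta_H\equiv-\fr{5}{64}qX\chi(1+3\chi^2),\nonumber\\
\text{SEOBNRv2:}\quad&\alpha=0,&\beta&=\beta_H-c_2\chi,\nonumber\\
\text{SEOBNRv1:}\quad&\alpha=-\fr{15}{32}q\chi^2,&\beta&=\beta_H-c_1\chi,\label{eq:errors}
\end{align}
where
\begin{equation}
c_1=\fr{5(1+q)}{24192}\left[5005+176\nu+\delta(4360+2429\nu)\right],\qquad
c_2=\fr{5}{2016}\left[16+X(19+209\delta)\right].
\end{equation}
For every $q\geq1$, $c_1>2$ and $0<c_2<0.61$. For the inspiral branch of PhenomC, we use
$\tau_{3,1}=\frac{47}{6}p+\frac{19}{12}\delta d$ and find
\begin{equation}\label{eq:phenom}
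\Delta\psi=\fr{19}{64}\,\delta\chi\,v^{-2}+O(v^{-1}).
\end{equation}

The two contributions to $\beta$ for SEOBNRv2 have the same sign. Its limiting phase error is thus
\textit{strictly larger} than that of the Taylor models, for every $q\geq1$ and $\chi\neq0$. No
recalibration of its parameters can change this. The Taylor value $\beta_H$ applies to any later
model that is exact through 2.5PN order except for horizon absorption.

To translate this into matches, fix a piecewise smooth weight $w(x)$ on a finite interval of
$x=f/f_1\geq1$, and let $Mf_1\to0$. The ratio of the true and model amplitudes tends to one. If
$\alpha=0$, Eq.~\eqref{eq:match} gives
\begin{equation}
\mathcal O\to\max_t\left|\int w(x)\,x^{i\beta/3}e^{itx}\,\D x\right| .
\end{equation}
The maximum is attained, by the Riemann--Lebesgue lemma. It is less than one when $\beta\neq0$,
because $\ln x$ is not linear on any interval. The mismatch of SEOBNRv2 therefore tends to a
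positive constant for every $\chi\neq0$. For SEOBNRv1 with $\chi\neq0$, $|\D^2\Delta\psi/\D x^2|$
diverges uniformly, and van der Corput's lemma gives $\mathcal O\to0$. The same holds for the
inspiral branch of PhenomC when $\delta\chi\neq0$.

\subsection{Accumulation of phase error with frequency}

Kumar \textit{et al.} found that the two SEOBNR models separate during the inspiral for anti-aligned
spins, but stay close for moderate aligned spins. Eq.~\eqref{eq:errors} gives the reason. The
curvature of their phase difference, which no time or phase shift can remove, is
\begin{equation}
f^2\frac{\D^2}{\D f^2}\left(\psi_\mathrm{v2}-\psi_\mathrm{v1}\right)
=-\frac{5q\chi^2}{24v}+\frac{(c_1-c_2)\chi}{3}+O(v).
\end{equation}
For $\chi<0$ the two terms add at all frequencies. For $\chi>0$ they cancel at
$v=5q\chi/[8(c_1-c_2)]$, which is $0.32\chi$ for $q=7$. With a $1.4M_\odot$ NS and $\chi=0.6$, this
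is near $40$~Hz. The agreement for aligned spins thus benefits from a cancellation between omitted
terms, which fails at lower frequency.

\begin{table}
\begin{tabular}{c|cccc}
\hline
$(q,\chi)$ & Taylor & SEOBNRv2 & SEOBNRv1 & PhenomC\\ \hline
$(7,+0.6)$ & 0.023 & 0.033 & 0.009 & 0.60\\
$(7,+0.4)$ & 0.011 & 0.017 & 0.069 & 0.40\\
$(7,-0.4)$ & 0.011 & 0.017 & 0.39 & 0.40\\
$(7,-0.6)$ & 0.023 & 0.033 & 0.70 & 0.60\\
$(5,-0.9)$ & 0.039 & 0.051 & 1.0 & 0.96\\ \hline
\end{tabular}
\caption{The measure $\mathcal D$, in radians, for $(f_1,f_2,f_3)=(15,30,60)$~Hz and a $1.4M_\odot$
NS. The entries evaluate the displayed terms of Eqs.~\eqref{eq:dpsi} and \eqref{eq:phenom}. They
exclude the remainders, which can be comparable or larger, especially for the small entries.}
\label{tab}
\end{table}

Table~\ref{tab} evaluates the leading errors in the band below the simulations of
Ref.~\cite{Kumar}. For comparison, consider the terms of Eq.~\eqref{eq:newpsi} at
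$(q,\chi)=(7,0.6)$. Taken one order at a time, the 4.5PN, 5PN and 5.5PN terms give
$\mathcal D\approx0.004$, $0.04$ and $0.0007$~rad for the same frequencies. They give $0.04$, $0.6$
and $0.01$~rad for $(15,60,240)$~Hz. The 5PN term, which is mostly spin-orbit, is as large as the
leading error of SEOBNRv2. The table should therefore not be read as a ranking of SEOBNRv2 and the
Taylor models in this band.

\section{Comparison with independent calculations}\label{s:checks}

We have checked the results of Sec.~\ref{s:ref} in three ways.

First, at lower orders Eq.~\eqref{eq:master} gives
\begin{gather}
F_{6,1}=-\pi\left(8p+\fr{17}{6}\delta d\right),\qquad F_{7,2}=\pi\left(8p^2+\fr18d^2\right),\nonumber\\
F_{8,1}=\pi\left[\left(-\fr{3485}{192}+\fr{13879}{144}\nu\right)p
 +\left(-\fr{10069}{1344}+\fr{21241}{672}\nu\right)\delta d\right].
\end{gather}
These agree with Refs.~\cite{Marsat14,Nagar18,Cho} for all mass ratios. The nonspinning 2.5PN and
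3.5PN terms~\cite{LRR} are also reproduced. This tests the factor $1+E/M$, which has no effect in
the test-mass limit.

Second, for a test mass orbiting a Kerr BH we set $\nu=0$, $\delta=1$ and $p=d=\chi$. The five
coefficients in Eq.~\eqref{eq:newF} become
\begin{equation}
\fr{8447}{672}\pi\chi^2,\qquad \fr{23605}{144}\pi\chi,\qquad -\fr{45}{4}\pi\chi^3,\qquad
\fr{34211}{1512}\pi\chi^2,\qquad \fr{33}{8}\pi\chi^4 ,
\end{equation}
as found from the Teukolsky equation~\cite{Fujita}. Eq.~\eqref{eq:newA} becomes
$\frac{6197}{1512}\chi^2$, which corresponds to the term $\frac{18353}{21168}\chi^2v^8$ of
$\rho_{22}$ in Ref.~\cite{Pan}.

Third, for a spinning test body orbiting a Schwarzschild BH we set $\nu=0$, $\delta=-1$ and
$p=d=a_1$. Then $F_{10,1}=\frac{384707}{3024}\pi a_1$, in agreement with Ref.~\cite{Nagar19}.

These limits do not test the $\nu$-dependent parts of the new coefficients. Those rest on the
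derivation and on the published input. Their terms linear in $\nu$ are predictions for second-order
self-force calculations in Kerr spacetime.

\section{Conclusions}\label{s:concl}

The early inspiral of an NSBH binary lies beyond the reach of NR, so its models must be built on
and tested against perturbation theory. We have extended the spin-dependent part of that theory past
4PN order for arbitrary mass ratio. Eqs.~\eqref{eq:newF} and \eqref{eq:newpsi} give all
spin-dependent terms odd in $1/c$, through 5.5PN order, in the flux at infinity and the resulting
phase. Eq.~\eqref{eq:newA} gives the 4PN spin-spin amplitude of the dominant mode. It can be inserted
directly into a factorized effective-one-body flux.

We have also extended the comparison of Ref.~\cite{Kumar} to the low-frequency limit, for all mass
ratios and BH spins. The inspiral error of SEOBNRv1 starts with a missing 2PN spin-spin flux term,
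and its asymmetry in spin comes from the missing 2.5PN terms. SEOBNRv2 removes most of this error.
It retains a logarithmic one, caused by horizon absorption and by its use of a test-mass spin-orbit
amplitude. Agreement with NR above $60$--$80$~Hz thus does not imply convergence to the true phase
at lower frequency.

We note that these results do not replace longer simulations, since they give no bound on the
full-band mismatch of a given binary. Nor do they raise the order to which the whole phase is known.
That would require the 4.5PN flux terms linear and cubic in spin, and the horizon flux at the same
order. We have also left out precession, eccentricity and tidal disruption.

\appendix*
\section{Spin-spin terms of four subdominant modes}

Set $M=1$ and place the bodies on the $x$ axis, with velocities $\Omega x_A\hat y$. In harmonic
coordinates with the covariant spin condition~\cite{BBF,Bohe15}, $x_1=X_2r+\zeta$ and
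$x_2=-X_1r+\zeta$, where
\begin{equation}\label{eq:orbit}
rv^2=1-\left(1-\fr{\nu}{3}\right)v^2-\fr16(5p-\delta d)v^3+\fr12p^2v^4+\dots,\qquad
\zeta=-\nu d\,v^3r+\dots
\end{equation}
Up to a trace, which does not radiate, body $A$ has the quadrupole $-m_Aa_A^2\hat z\hat z$.

For $A_{44}$, $A_{42}$ and $A_{32}$, the leading-order moments suffice. We use the harmonic
polynomials $(x-iy)^4$, $(x-iy)^2(x^2+y^2-6z^2)$ and $z(x-iy)^2$, the last in the current moment.
They give
\begin{equation}
\{A_{44},A_{42},A_{32}\}=\frac{v^8}{\nu}\sum_A
\left[m_Ax_A^4+\{0,6,2\}\,m_Aa_A^2x_A^2+\{0,0,2\}\,S_Ax_A^2/\Omega\right]+\dots
\end{equation}
Inserting Eq.~\eqref{eq:orbit} gives the spin-spin terms at $v^4$ in Eq.~\eqref{eq:A}.

For $A_{31}$ we need the next order. Let $Y$ be a harmonic cubic proportional to $e^{-im\varphi}$.
The 1PN mass octupole~\cite{BD} contracted with $Y$ is
$I[Y]=\int(\sigma\Phi+\sigma_i\Psi_i)\,\D^3x$, where $\sigma=T^{00}+T^{ii}$, $\sigma_i=T^{0i}$ and
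\begin{equation}
\Phi=\left(1-\fr{1}{18}m^2\Omega^2|\mathbf x|^2\right)Y,\qquad
\Psi_i=\fr19im\Omega\left(7x_iY-|\mathbf x|^2\partial_iY\right).
\end{equation}
Take $Y_{33}=(x-iy)^3$ and $Y_{31}=(x-iy)(x^2+y^2-4z^2)$, so that $A_{3m}=-v^6I[Y_{3m}]/\nu$. Both
polynomials equal $x^3$ on the axis. All corrections to the monopoles of the bodies, and all dipoles
along the axis, therefore cancel in the difference. Four contributions are left to consider.

(1) A point mass gives $-\frac16m^2m_A\Omega^2x_A^5$.

(2) The spin current $\sigma_i=-\frac12\epsilon_{ijk}S_A^j\partial_k\delta^3$ gives
$-\frac12m^2S_A\Omega x_A^3$.

(3) For the quadrupole we use the 1PN transformation to the frame of the body~\cite{DSX}. Let
$u_A=\Omega x_A$, and let $U_A$ be the Newtonian potential of the companion. Proper time brings a
factor $1-u_A^2/2-U_A$, the potential a factor $1+2u_A^2$, and each $z$ derivative a factor $1-U_A$.
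Apart from a dipole along the acceleration, the contribution is
\begin{equation}
-\fr12m_Aa_A^2\left[\left(1+\fr32u_A^2-3U_A\right)\partial_z^2\Phi+u_A\partial_z^2\Psi_y\right].
\end{equation}
The bracket equals $-3\Omega^2x_A^3$ for $Y_{33}$, and $-8x_A-11\Omega^2x_A^3+24U_Ax_A$ for $Y_{31}$.

(4) The only noncompact source quadratic in spin at this order is
$\partial_iV_j\partial_jV_i$, with $V_i$ the gravitomagnetic potential~\cite{BIJ}. Its self terms
vanish on regularization. Its cross term is proportional to
\begin{equation}
(\partial_{x_1}\partial_{y_2}-\partial_{y_1}\partial_{x_2})^2\,
\Big[\,r\int_0^1Y\big(\xi\mathbf x_1+(1-\xi)\mathbf x_2\big)\,\D\xi\,\Big].
\end{equation}
In the orbital plane, the part of $Y_{31}-Y_{33}$ that is even in $y$ is $4xy^2$. The integrand
becomes proportional to $\xi(1-\xi)[(1-\xi)-(1-2\xi)-\xi]=0$.

Collecting (1)--(3), we have
\begin{equation}
A_{31}-A_{33}=-\frac{v^6}{\nu}\sum_A\left[\fr43m_A\Omega^2x_A^5+4S_A\Omega x_A^3
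+4m_Aa_A^2x_A\left(1+\Omega^2x_A^2-3U_A\right)\right]+\dots
\end{equation}
With Eq.~\eqref{eq:orbit}, this reproduces the known differences at orders $(2,0)$, $(3,1)$ and
$(4,2)$. At order $(6,2)$, its three terms contribute, respectively,
\begin{equation}
\fr{10}{3}(1-2\nu)\delta p^2,\qquad -5\delta p^2+(6-8\nu)pd-(1+4\nu)\delta d^2,\qquad
\left(8+\fr83\nu\right)pd-2\delta(p^2+d^2).
\end{equation}
Adding these to $(A_{33})_{6,2}$ gives the value of $(A_{31})_{6,2}$ in Eq.~\eqref{eq:A}.

\end{document}
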